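# Kreĭn formulas on nonsmooth domains from one coercive form and one adjoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Grubb and Wood characterized all closed realizations of a nonselfadjoint strongly elliptic operator with $W^{1,q}$ coefficients on a $B^{3/2}_{p,2}$ domain, and proved Kreĭn resolvent formulas for them. We prove their theorem in full using basic Sobolev space theory, the Lax–Milgram lemma and the closed range theorem. A supplement obtains the principal parts of the resolvent, the Poisson operator and the Dirichlet-to-Neumann operator without a boundary operator calculus.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, $2(n-1)<p<\infty$, $n<q\le\infty$, and put
$$\tau=\min\{\tfrac12-\tfrac{n-1}p,\ 1-\tfrac nq\}\in(0,\tfrac12).$$
Let $\Omega\subset\mathbb R^n$ be open, with boundary $\Sigma$ and interior unit normal $\nu$. Either $\Sigma$ is compact, or $\Omega$ agrees with $\mathbb R^n_+$ outside a ball. Near each boundary point, after a rigid motion, $\Omega$ agrees with
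$$\Omega_h=\{x_n>h(x')\},\qquad h\in B^{3/2}_{p,2}(\mathbb R^{n-1}).$$
For $0\le s\le\frac32$, the space $H^s(\Sigma)$ is defined by graph charts, and $H^{-s}(\Sigma)$ is its antidual. The pairing $\langle\cdot,\cdot\rangle$ extends the scalar product of $L^2(\Sigma)$. We write $\|\cdot\|_s$ for $H^s$ norms, $\|\cdot\|$ for $L^2$ norms, and $\gamma$ for the trace.

Consider
$$Au=-\operatorname{div}(a\nabla u)+b\cdot\nabla u+a_0u,\qquad \chi u=\nu\cdot\gamma(a\nabla u),$$
$$A'v=-\operatorname{div}(a^*\nabla v+\bar bv)+\bar a_0v,\qquad \chi'v=\nu\cdot\gamma(a^*\nabla v+\bar bv).$$
The coefficients are complex. The entries of $a,b$ lie in $W^{1,q}(\Omega)+W^{1,\infty}(\Omega)$, and $a_0\in L^q+L^\infty$. The matrix $a$ is *elliptic*: $\operatorname{Re}(a\xi\cdot\xi)\ge c|\xi|^2$ for real $\xi$, with $c>0$ fixed. These hypotheses cover all cases of [AGW].

Let $A_{\min}$ be the closure of $A|_{C_0^\infty(\Omega)}$ in $L^2(\Omega)$, and let $A_{\max}=(A'|_{C_0^\infty(\Omega)})^*$. Domains carry graph norms. A *realization* is an operator between $A_{\min}$ and $A_{\max}$. The Dirichlet realization $A_\gamma$ has domain $D(A_{\max})\cap H^1_0$. As in [AGW], we add a constant to $A$ so that $0\in\varrho(A_\gamma)$; §3 shows that this is possible. Put
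$$R_\lambda=(A_\gamma-\lambda)^{-1},\qquad Z_\lambda=\ker(A_{\max}-\lambda).$$
Primes denote the corresponding objects for $(A',\chi')$.

### 1.2 The theorem

**Theorem 1.** *Except in (g), let $\lambda\in\varrho(A_\gamma)$.*

**(a)** *$D(A_\gamma)=H^2\cap H^1_0$ and $D(A_{\min})=H^2_0$. For $1\le s\le2$, the map $(A-\lambda,\gamma):H^s(\Omega)\to H^{s-2}(\Omega)\times H^{s-1/2}(\Sigma)$ is an isomorphism.*

**(b)** *$H^2(\Omega)$ is dense in $D(A_{\max})$, and $(\gamma,\chi)$ extends continuously to $D(A_{\max})\to H^{-1/2}(\Sigma)\times H^{-3/2}(\Sigma)$. For $u\in D(A_{\max})$ and $v\in H^2$,*
$$(Au,v)-(u,A'v)=\langle\chi u,\gamma v\rangle-\langle\gamma u,\chi'v\rangle.\tag{1}$$

**(c)** *For $0\le s\le2$, the map $\gamma:Z_\lambda\cap H^s(\Omega)\to H^{s-1/2}(\Sigma)$ is an isomorphism, with inverse $K^\lambda=(\chi'R_\lambda^*)^*$. The operator $P^\lambda=\chi K^\lambda$ is bounded $H^{s-1/2}(\Sigma)\to H^{s-3/2}(\Sigma)$, and $P^0-P^\lambda$ is bounded $H^{-1/2}(\Sigma)\to H^{1/2}(\Sigma)$.*

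**(d)** *The operator $\Gamma^\lambda=\chi-P^\lambda\gamma$ equals $\chi R_\lambda(A_{\max}-\lambda)$ and maps $D(A_{\max})$ continuously onto $H^{1/2}(\Sigma)$. For $u\in D(A_{\max})$ and $v\in D(A'_{\max})$,*
$$(Au,v)-(u,A'v)=\langle\Gamma^\lambda u,\gamma v\rangle-\langle\gamma u,\Gamma'^{\bar\lambda}v\rangle.\tag{2}$$

For closed subspaces $X,Y\subset H^{-1/2}(\Sigma)$, let $i_Y^*:H^{1/2}(\Sigma)\to Y^*$ be restriction of functionals. Let $K_X^\lambda$ and $K_Y'^{\bar\lambda}$ be the restrictions of $K^\lambda$ to $X$ and of $K'^{\bar\lambda}$ to $Y$, viewed as maps into $L^2(\Omega)$. Call their ranges $V_\lambda$ and $W_{\bar\lambda}$. The trace restricts to isomorphisms $\gamma_{V_\lambda}:V_\lambda\to X$ and $\gamma_{W_{\bar\lambda}}:W_{\bar\lambda}\to Y$. We write $\operatorname{pr}$ for orthogonal projections.

**(e)** *Closed realizations $\widetilde A$ correspond bijectively to triples $(X,Y,L)$, with $L:D(L)\subset X\to Y^*$ closed and densely defined, through*
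$$D(\widetilde A)=\{u\in D(A_{\max}):\ \gamma u\in D(L),\ \ i_Y^*(\chi u-P^0\gamma u)=L\gamma u\}.\tag{3}$$
*Here $D(L)=\gamma D(\widetilde A)$, and $\widetilde A^*$ corresponds to $(Y,X,L^*)$.*

**(f)** *Put $L^\lambda=L+i_Y^*(P^0-P^\lambda)$ on $D(L)$. Then (3) also holds with $P^\lambda,L^\lambda$ in place of $P^0,L$, and*
$$\ker(\widetilde A-\lambda)=K_X^\lambda\ker L^\lambda,\qquad \operatorname{ran}(\widetilde A-\lambda)=\gamma_{W_{\bar\lambda}}^*\operatorname{ran}L^\lambda+W_{\bar\lambda}^\perp.$$
*Moreover, $\lambda\in\varrho(\widetilde A)$ if and only if $L^\lambda$ is bijective, and then*
$$(\widetilde A-\lambda)^{-1}=R_\lambda+K_X^\lambda(L^\lambda)^{-1}(K_Y'^{\bar\lambda})^*.\tag{4}$$

**(g)** *On all of $\varrho(\widetilde A)$, the function*
$$M_L(\lambda)=\gamma\big(I-(\widetilde A-\lambda)^{-1}(A_{\max}-\lambda)\big)R_0\gamma_{W_0}^*$$
*is holomorphic with values in $\mathcal L(Y^*,X)$. It equals $-(L^\lambda)^{-1}$ on $\varrho(\widetilde A)\cap\varrho(A_\gamma)$.*

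**(h)** *The operator $T^\lambda=\gamma_{W_{\bar\lambda}}^*L^\lambda\gamma_{V_\lambda}$ is Grubb's abstract parameter for $\widetilde A-\lambda$. That is, its graph consists of the pairs $\big(u-R_\lambda(A-\lambda)u,\ \operatorname{pr}_{W_{\bar\lambda}}(A-\lambda)u\big)$ with $u\in D(\widetilde A)$. Furthermore,*
$$\gamma_{W_0}^*i_Y^*(P^0-P^\lambda)\gamma_{V_0}=-\lambda\operatorname{pr}_{W_0}(I+\lambda R_\lambda)|_{V_0}.$$

Parts (e)–(h) are the main result of [AGW], Theorems 6.3–6.5. Parts (a)–(d) are the analytic results on which it rests: the invertibility in Theorem 4.1, statements 5.1–5.4, and Theorem 6.1. The principal-part decompositions are treated separately in §6. I do not reproduce the auxiliary Hölder-symbol parametrices of [AGW] with their large-$\lambda$ estimates, or the applications in its Section 7.

### 1.3 Previous results

For smooth data the theorem is due to Grubb [G68], building on Kreĭn, Vishik and Birman. The $M$-functions were added in [BGW]. Domains of class $C^{1,1}$ were treated in [G08] and [PR]. Gesztesy and Mitrea [GM] treated the Laplacian on quasi-convex domains. The works [BM] and [BGM] reach Lipschitz domains for symmetric operators, with more abstract boundary spaces in place of $H^{\pm1/2}(\Sigma)$.

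The only proof I know in the present generality is that of [AGW]; I have not been able to search the literature. It has three layers:

1. $H^2$ regularity, from the nonsmooth Boutet de Monvel calculus, order reductions, Besov product theorems and Agmon's extra variable.
2. The Lions–Magenes density and trace argument, which needs a second regularity theorem, for $L^2$ solutions on $\mathbb R^n$.
3. Abstract extension theory, quoted and then transported to the boundary.

One could instead approach the first layer through the multiplier regularity theory of Maz'ya and Shaposhnikova [MS]. That would import a different regularity theory and leave the other two layers in place.

### 1.4 What is new

The contribution is the proof, which replaces each layer by a short direct argument.

1. Regularity follows from Lax–Milgram applied to one form on $H^2\cap H^1_0$. No parametrix, freezing of coefficients or continuity method is needed.
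2. The closed range theorem identifies $Z_\lambda$ with $H^{-1/2}(\Sigma)$ *before* any weak trace is defined. Density and the extended traces are then corollaries, so the second regularity theorem is unnecessary.
3. The spectral formulas are all read off from one equivalence, (15) below.

Several ingredients are classical. The mollified flattening goes back to Nečas, and its use with multipliers is in [MS]; [AGW] uses a similar lifting and mixed-norm estimate. Pairing two elliptic operators is the "acute angle" idea of Sobolevskiĭ and Ladyzhenskaya. The adjoint formula for $K^\lambda$ appears in [AGW], and starting from such a formula is familiar from the abstract work of Posilicano and Ryzhov. Describing extensions by closed relations is standard in boundary triple theory.

### 1.5 Facts used without proof

Besides Lax–Milgram and the open mapping and closed range theorems, the proof of Theorem 1 uses only the following textbook facts [McL, St, Tr].

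- On Lipschitz domains: Sobolev extension, embedding and interpolation, Gauss's formula, and $H^1_0=\ker\gamma$.
- On $\mathbb R^n_+=\{(y,t):t>0\}$: the trace is bounded $H^s\to H^{s-1/2}$ for $s>\frac12$, and $H^2_0=\{v\in H^2:\gamma v=\gamma\partial_tv=0\}$. For $l=0,1$, the liftings $\widehat{E_l\phi}(\xi,t)=t^le^{-t\langle\xi\rangle}\hat\phi(\xi)$ are bounded $H^{s-l-1/2}\to H^s$ for $0\le s\le2$.
- If $h\in B^{3/2}_{p,2}$, then $\nabla h$ is bounded and $\tau$-Hölder, and
$$\int_0^\infty\frac{\omega(t)^2}{t^2}\,dt<\infty,\qquad \omega(t)=\sup_{|x|\le t}\|\nabla h(\cdot+x)-\nabla h\|_{L^p}.\tag{5}$$

## 2. Flattening the boundary

For $G=\Omega,\Omega_h,\mathbb R^n_+$ or $\mathbb R^n$, let $\mathcal M(G)$ consist of the bounded $\tau$-Hölder functions $m$ whose weak gradient satisfies
$$\big\||\nabla m|\,v\big\|\le C\|v\|_{1-\tau}\qquad(v\in H^{1-\tau}(G)).\tag{6}$$
By the product and chain rules, $\mathcal M$ is an algebra. It is stable under bi-Lipschitz changes of variables, and under composition with functions that are smooth near the closure of the range. Its elements multiply $H^1$. Hence, on the half-space, their boundary values multiply $H^{1/2}$, and by duality $H^{-1/2}$.

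By the Hölder and Sobolev inequalities, $L^q+L^\infty$ multiplies $H^{1-\tau}$ into $L^2$. Thus the entries of $a,b$ lie in $\mathcal M(\Omega)$, and $A,A':H^2\to L^2$ are bounded.

**Lemma 2.** *There is a bi-Lipschitz map $F:\overline{\mathbb R^n_+}\to\overline{\Omega_h}$ with $F(y,0)=(y,h(y))$, which is a smooth diffeomorphism of the interiors, such that the entries of $DF$ lie in $\mathcal M$. Composition with $F$ is an isomorphism $H^s(\Omega_h)\to H^s(\mathbb R^n_+)$ for $0\le s\le2$.*

*Proof.* Take a smooth $\rho\ge0$ of integral $1$, supported in the unit ball, and put
$$\tilde h(y,t)=\int h(y+tx)\rho(x)\,dx.$$
Each first derivative of $\tilde h$ is a sum of terms $I=\int f(y+tx)k(x)\,dx$, where $f$ is a component of $\nabla h$ and $k$ is smooth and supported in the unit ball. Such terms are bounded and $\tau$-Hölder. For $t>0$,
$$t\partial_{y_i}I=-\int f(y+tx)\,\partial_ik\,dx,\qquad t\partial_tI=-\int f(y+tx)\operatorname{div}(xk)\,dx.\tag{7}$$
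Both kernels have mean zero. Hence $\|\nabla^2\tilde h(\cdot,t)\|_{L^p}\le C\omega(t)/t$, which is square integrable by (5). With $\frac1r=\frac12-\frac1p$, Hölder's inequality, the embedding $H^{1/2-\tau}(\mathbb R^{n-1})\subset L^r$ and the trace theorem give
$$\big\||\nabla^2\tilde h|\,v\big\|\le C\sup_t\|v(\cdot,t)\|_{L^r}\le C\|v\|_{1-\tau}.\tag{8}$$

Set $F(y,t)=(y,c_*t+\tilde h(y,t))$ with $c_*=1+\sup|\partial_t\tilde h|$. Since $\partial_tF_n\ge1$, this map is bi-Lipschitz onto $\overline{\Omega_h}$. It therefore preserves $L^2$ and $H^1$. For $v=u\circ F$,
$$\nabla^2v=DF^T(\nabla^2u\circ F)DF+(\partial_nu\circ F)\nabla^2\tilde h.$$
By (8), the last term has $L^2$ norm at most $C\|u\|_2$. Its norm is also at most $C\|v\|_2$, because $|\partial_nu\circ F|\le|\partial_tv|$. So $H^2$ is preserved in both directions. Interpolation gives the remaining $s$. ∎

**Charts.** Cover $\overline\Omega$ by an interior set $U_0$ and finitely many boundary charts $U_j$, $j\ge1$, with maps $F_j$ from Lemma 2. If $\Sigma$ is noncompact, one chart is the exterior of a ball, with $h=0$. For $j=0$ the model domain is $\mathbb R^n$ and $F_0=\mathrm{id}$.

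Choose smooth cutoffs $\zeta_j,\eta_j,\tilde\eta_j$ with values in $[0,1]$, bounded derivatives and support in $U_j$. Require that $\sum\zeta_j=1$ on $\overline\Omega$, that $\eta_j=1$ near $\operatorname{supp}\zeta_j$, and that $\tilde\eta_j=1$ near $\operatorname{supp}\eta_j$. For functions on the domain or on the boundary, put
$$\Phi_ju=(\zeta_ju)\circ F_j,\qquad \Psi_jv=\eta_j\,(v\circ F_j^{-1}),\qquad\text{so that}\quad\sum\Psi_j\Phi_j=I.$$
For $s\ge0$, the norm of $H^s(\Sigma)$ is $(\sum_{j\ge1}\|\Phi_j\varphi\|_s^2)^{1/2}$. By Lemma 2, the trace $\gamma:H^s(\Omega)\to H^{s-1/2}(\Sigma)$ is bounded for $1\le s\le2$, with bounded right inverse $E=\sum_{j\ge1}\Psi_jE_0\Phi_j$.

Taking traces shows that the boundary maps $\Phi_j,\Psi_j$, with any such cutoffs, are bounded in $H^{3/2}$. They are also bounded in $L^2$. Since $\sum\Psi_j\Phi_j=I$, it follows that $H^s(\Sigma)=[L^2,H^{3/2}]_{2s/3}$. Together with their antiduals, these spaces thus form a Hilbert scale, and we may interpolate throughout $|s|\le\frac32$.

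In a chart, the surface element is $\kappa\,dy$ with $\kappa=(1+|\nabla h|^2)^{1/2}$, and $\nu\circ F=(-\nabla h,1)/\kappa$. Both $\kappa^{\pm1}$ and $\nu\circ F$ are boundary values of functions in $\mathcal M$. Consequently $\chi,\chi':H^2(\Omega)\to H^{1/2}(\Sigma)$ are bounded. By duality, $\Phi_j$ and $\Psi_j$ are bounded in $H^{-1/2}$ as well.

**The operator in a chart.** On the model domain put $\tilde a=\tilde\eta_ja+(1-\tilde\eta_j)I$, and let
$$g=(\det DF)\,DF^{-1}(\tilde a\circ F)DF^{-T}.$$
This matrix is elliptic, with entries in $\mathcal M$. For $v=w\circ F$, a change of variables gives
$$\operatorname{div}(g\nabla v)=(\det DF)\,\operatorname{div}(\tilde a\nabla w)\circ F,\qquad \gamma(g\nabla v)_n=\kappa\,\big(\nu\cdot\gamma(\tilde a\nabla w)\big)\circ F.\tag{9}$$
The first identity holds for $w\in H^1$ and the second for $w\in H^2$.

**Green's formula.** Let $\mathfrak a(u,v)=(a\nabla u,\nabla v)+(b\cdot\nabla u+a_0u,v)$. Since $a$ and $b$ multiply $H^1$, Gauss's formula gives
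$$\begin{aligned}(Au,v)&=\mathfrak a(u,v)+\langle\chi u,\gamma v\rangle&&(u\in H^2,\ v\in H^1),\\ (u,A'v)&=\mathfrak a(u,v)+\langle\gamma u,\chi'v\rangle&&(u\in H^1,\ v\in H^2).\end{aligned}\tag{10}$$
In particular, (1) holds for $u,v\in H^2$.

## 3. Regularity from one coercive form

Let $g$ be an elliptic matrix with entries in $\mathcal M(G)$. Put $B=-\operatorname{div}(g\nabla\,\cdot)$ and $g_s=\frac12(g+g^T)$. Since $g_s$ is symmetric, $\operatorname{Re}(g_sz\cdot\bar z)\ge c|z|^2$ for all *complex* $z$. For $w\in H^2$ we have, pointwise,
$$Bw=-\operatorname{div}(g_s\nabla w)+O(|\nabla g||\nabla w|).\tag{11}$$
For $w\in C_0^\infty$, pair (11) with $w$ and use (6) and interpolation. This gives Gårding's inequality
$$\operatorname{Re}(g\nabla w,\nabla w)\ge c\|\nabla w\|^2-C\|\nabla w\|\|w\|_{1-\tau}\ge\tfrac c2\|w\|_1^2-C'\|w\|^2,\tag{12}$$
which extends to $H^1_0$ by density.

The lower-order terms of $\mathfrak a(w,w)$ are $O(\|w\|_1\|w\|)$, so $\mathfrak a$ satisfies such an inequality too. By (10), $A_\gamma$ is the operator associated with $\mathfrak a$ on $H^1_0$. Lax–Milgram now shows that $A+\mu:H^1_0\to H^{-1}$ is invertible for large $\mu$, that $-\mu\in\varrho(A_\gamma)$, and that $A_\gamma^*=A'_\gamma$.

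**Lemma 3.** *Let $G=\mathbb R^n_+$ or $\mathbb R^n$. If $v\in H^1_0(G)$ and $Bv\in L^2$, then $v\in H^2$.*

*Proof.* Put $\mathcal D=H^2\cap H^1_0$. Let $\nabla'$ and $\Delta'$ act in the first $n-1$ variables. For $0<\beta\le1\le\mu$, the operator
$$\Lambda=\mu-\Delta'-\beta\partial_n^2$$
maps $\mathcal D$ onto $L^2$, by the Fourier transform (after odd reflection if $G=\mathbb R^n_+$). We show that the bounded form $((B+\mu)w,\Lambda z)$ is coercive on $\mathcal D$ for suitable $\beta,\mu$.

For $w\in\mathcal D$ write
$$N_0=\mu\|w\|,\quad N_1=\|\nabla\nabla'w\|,\quad N_2=\|\partial_n^2w\|,\quad N^2=N_0^2+N_1^2+N_2^2.$$
Then $\|w\|_2\le CN$. By (6), the error $e=\||\nabla g||\nabla w|\|$ satisfies
$$e\le C\|w\|_{2-\tau}\le C\|w\|_2^{1-\tau/2}\|w\|^{\tau/2}\le C\mu^{-\tau/2}N.$$

For $l<n$, two integrations by parts give
$$(\operatorname{div}(g_s\nabla w),\partial_l^2w)=(\partial_l(g_s\nabla w),\nabla\partial_lw).$$
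To justify this, first mollify $w$ tangentially, so that $\partial_l^2w\in H^1_0$; both sides are continuous in the $H^2$ norm. We now have, with constants independent of $\beta$ and $\mu$,
$$\begin{aligned}
\operatorname{Re}(Bw,-\Delta'w)&\ge cN_1^2-CeN_1,\\
\operatorname{Re}(Bw,-\partial_n^2w)&\ge cN_2^2-C(N_1+e)N_2,\\
\operatorname{Re}(Bw,\mu w)&\ge-CeN_0,\\
(\mu w,\Lambda w)&\ge N_0^2.
\end{aligned}$$
The first line uses (11) and the preceding identity. The second uses $\operatorname{Re}g_{nn}\ge c$ and $\|Bw+g_{nn}\partial_n^2w\|\le C(N_1+e)$. The last two use one integration by parts, together with (11) for the third.

Multiply the second line by $\beta$ and add all four. Fix $\beta$ so small that $\beta CN_1N_2\le\frac c2(N_1^2+\beta N_2^2)$. Then, with $c_1>0$ independent of $\mu$,
$$\operatorname{Re}((B+\mu)w,\Lambda w)\ge(c_1-C\mu^{-\tau/2})N^2.$$
This is coercivity when $\mu$ is large.

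Put $f=(B+\mu)v$. Lax–Milgram gives $w\in\mathcal D$ with $((B+\mu)w,\Lambda z)=(f,\Lambda z)$ for all $z\in\mathcal D$. Since $\Lambda$ is onto, $(B+\mu)w=f$. For large $\mu$, (12) forces $v=w$. ∎

**Proposition 4.** *Let $\mathcal D=H^2(\Omega)\cap H^1_0(\Omega)$.*

1. *$D(A_\gamma)=\mathcal D$ with equivalent norms, and $D(A_{\min})=H^2_0$.*
2. *The map $\chi:\mathcal D\to H^{1/2}(\Sigma)$ has kernel $H^2_0$. It has a bounded right inverse $\mathcal E$, which also satisfies $\|\mathcal E\psi\|_1\le C\|\psi\|_{-1/2}$.*

*The same holds for $A'$ and $\chi'$.*

*Proof.* Clearly $\mathcal D\subset D(A_\gamma)$. If $u\in D(A_\gamma)$, then $\operatorname{div}(a\nabla u)\in L^2$, and hence
$$\operatorname{div}(a\nabla(\zeta_ju))=\zeta_j\operatorname{div}(a\nabla u)+\nabla\zeta_j\cdot a\nabla u+\operatorname{div}(ua\nabla\zeta_j)\in L^2.$$
By (9) and Lemma 3, each $\Phi_ju$ lies in $H^2$. Therefore $u\in H^2$. The norms are equivalent by the open mapping theorem, so the closure of $C_0^\infty$ in the graph norm is $H^2_0$.

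For $u\in\mathcal D$, the tangential derivatives of $\Phi_ju$ have zero trace. Thus (9) becomes
$$\kappa\,\Phi_j\chi u=g_{nn}\,\gamma\partial_t\Phi_ju.$$
If $\chi u=0$, each $\Phi_ju$ is therefore an $H^2$ limit of test functions. Since $\Psi_j$ preserves test functions, $u\in H^2_0$. The converse is clear.

Finally, using in each term the $\kappa$ and $g$ of that chart, set
$$\mathcal E\psi=\sum_{j\ge1}\Psi_jE_1\big(\kappa g_{nn}^{-1}\Phi_j\psi\big).$$
Then $\gamma\mathcal E\psi=0$, and (9) gives $\chi\mathcal E\psi=\sum\Psi_j\Phi_j\psi=\psi$. Both bounds hold because $\kappa g_{nn}^{-1}$ multiplies $H^{\pm1/2}$.

The operator $A'$ has the same form as $A$, and the extra term in $\chi'$ vanishes on $\mathcal D$. So the proof applies to them too. ∎

## 4. The maximal domain from one adjoint: proof of (a)–(d)

By Proposition 4, the operator $\chi'R_\lambda^*:L^2\to H^{1/2}(\Sigma)$ is onto, with kernel $\operatorname{ran}(A'_{\min}-\bar\lambda)$. The orthogonal complement of this kernel is $Z_\lambda$. By the closed range theorem,
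$$K^\lambda:=(\chi'R_\lambda^*)^*:H^{-1/2}(\Sigma)\to Z_\lambda$$
is an isomorphism. Since $D(A_{\max})=\mathcal D\dotplus Z_\lambda$, we obtain an isomorphism
$$J_\lambda:L^2\times H^{-1/2}(\Sigma)\to D(A_{\max}),\qquad J_\lambda(f,\varphi)=R_\lambda f+K^\lambda\varphi.$$

For $u\in H^2$, apply (1) with $v=R_\lambda^*w$, where $w\in L^2$ is arbitrary. This gives
$$u=R_\lambda(A-\lambda)u+K^\lambda\gamma u.\tag{13}$$
Taking $u=E\varphi$ shows that $K^\lambda:H^{3/2}(\Sigma)\to H^2$ is bounded and that $\gamma K^\lambda\varphi=\varphi$ there. Thus $J_\lambda$ restricts to an isomorphism $L^2\times H^{3/2}(\Sigma)\to H^2$, with inverse $(A-\lambda,\gamma)$.

**Part (a).** The domains and the case $s=2$ are now proved. The map $A-\lambda:H^1_0\to H^{-1}$ is injective, and for large $\mu$ it has the right inverse $(I+(\lambda+\mu)R_\lambda)(A+\mu)^{-1}$. Together with the lifting $E$, this gives the case $s=1$. Interpolate.

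**Parts (b) and (d).** Since $H^{3/2}(\Sigma)$ is dense in $H^{-1/2}(\Sigma)$, applying $J_\lambda$ shows that $H^2$ is dense in $D(A_{\max})$. The second component of $J_\lambda^{-1}$ is the continuous extension of $\gamma$, and (13) holds on all of $D(A_{\max})$.

The operators $P^\lambda$ and $P'^{\bar\lambda}$ are bounded $H^{3/2}\to H^{1/2}$. Formula (1), applied to $K^\lambda\varphi$ and $K'^{\bar\lambda}\psi$, gives
$$\langle P^\lambda\varphi,\psi\rangle=\langle\varphi,P'^{\bar\lambda}\psi\rangle\qquad(\varphi,\psi\in H^{3/2}).$$
Hence $P^\lambda$ extends boundedly to $H^{-1/2}\to H^{-3/2}$. By (13), on $H^2$ we have
$$\chi=\chi R_\lambda(A-\lambda)+P^\lambda\gamma.$$
The right side extends $\chi$ continuously to $D(A_{\max})$. This also proves the formula for $\Gamma^\lambda$, which is onto because it equals $\chi$ on $\mathcal D$.

For $u,v\in H^2$, formula (2) follows from (1) and the duality between $P^\lambda$ and $P'^{\bar\lambda}$. Both formulas extend to the stated spaces by density.

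**Part (c).** Interpolation gives the bounds on $K^\lambda$ and $P^\lambda$ for $0\le s\le2$. From (13),
$$K^\lambda=(I+\lambda R_\lambda)K^0=K^0+\lambda R_0K^\lambda.$$
Therefore
$$P^0-P^\lambda=-\lambda\chi R_0(I+\lambda R_\lambda)K^0,\tag{14}$$
which is bounded $H^{-1/2}\to H^{1/2}$.

It remains to bound $\gamma:Z_\lambda\cap H^s\to H^{s-1/2}$. Put
$$\Pi=((A'-\bar\lambda)\mathcal E')^*:L^2\to H^{-1/2}(\Sigma).$$
Then $\Pi K^\lambda=(\chi'\mathcal E')^*=I$, so $\Pi$ is the extended trace on $Z_\lambda$. For $u\in H^1$ and $\psi\in H^{1/2}$, (10) gives, with the ordinary trace on the right,
$$\langle\Pi u,\psi\rangle=\mathfrak a(u,\mathcal E'\psi)-\lambda(u,\mathcal E'\psi)+\langle\gamma u,\psi\rangle.$$
This is $O(\|u\|_1\|\psi\|_{-1/2})$. Hence $\Pi:H^1\to H^{1/2}$ is bounded, and interpolation settles $0\le s\le1$.

If $u\in Z_\lambda\cap H^1$, the first two terms cancel because $\mathcal E'\psi\in H^1_0$. So the extended and ordinary traces of $u$ agree, and the ordinary trace theorem settles $1\le s\le2$. ∎

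## 5. Realizations: proof of (e)–(h)

**Part (e).** For $w\in\mathcal D$, the map $(\gamma,\Gamma^0)$ sends $w+K^0\varphi$ to $(\varphi,\chi w)$. By Proposition 4, it maps $D(A_{\max})$ onto $H^{-1/2}\times H^{1/2}$ with kernel $D(A_{\min})$. Closed realizations therefore correspond bijectively to closed subspaces $\Theta\subset H^{-1/2}\times H^{1/2}$.

Given $\Theta$, let $X$ be the closure of its first projection. Let $Y\subset H^{-1/2}$ be the annihilator of $\mathcal N=\{\psi:(0,\psi)\in\Theta\}$. Then $i_Y^*$ identifies $H^{1/2}/\mathcal N$ with $Y^*$, and $\Theta/(\{0\}\times\mathcal N)$ is the graph of a closed, densely defined operator $L$ from $X$ to $Y^*$. Conversely, a triple $(X,Y,L)$ determines the closed subspace
$$\Theta=\{(\varphi,\psi):\varphi\in D(L),\ i_Y^*\psi=L\varphi\}.$$
These constructions are mutually inverse. This proves (3) and $D(L)=\gamma D(\widetilde A)$.

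We have $\widetilde A^*\subset A'_{\max}$. By (2), an element $v\in D(A'_{\max})$ lies in $D(\widetilde A^*)$ exactly when
$$\langle\psi,\gamma v\rangle=\langle\varphi,\Gamma'^0v\rangle\qquad\text{for all }(\varphi,\psi)\in\Theta.$$
Taking $\varphi=0$ forces $\gamma v\in Y$. The condition then says that $\gamma v\in D(L^*)$ and $L^*\gamma v=i_X^*\Gamma'^0v$.

**Part (f).** Since $\Gamma^\lambda=\Gamma^0+(P^0-P^\lambda)\gamma$, the equation in (3) is equivalent to $i_Y^*\Gamma^\lambda u=L^\lambda\gamma u$. Since $K'^{\bar\lambda}=(\chi R_\lambda)^*$, we have
$$S_\lambda:=(K_Y'^{\bar\lambda})^*=i_Y^*\chi R_\lambda=(\gamma_{W_{\bar\lambda}}^*)^{-1}\operatorname{pr}_{W_{\bar\lambda}}.$$
This operator maps $L^2$ onto $Y^*$. By (13) and (d),
$$\boxed{\ u\in D(\widetilde A),\ (\widetilde A-\lambda)u=f\iff u=R_\lambda f+K^\lambda\varphi\ \text{ with }\varphi\in D(L),\ L^\lambda\varphi=S_\lambda f.\ }\tag{15}$$
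Here necessarily $\varphi=\gamma u$.

Setting $f=0$ gives the kernel. The range is $S_\lambda^{-1}(\operatorname{ran}L^\lambda)$, which is the stated space. Since $K^\lambda$ is injective and $S_\lambda$ is onto, $\widetilde A-\lambda$ is bijective exactly when $L^\lambda$ is. Both operators are closed, so their inverses are then bounded. Solving (15) for $\varphi$ gives (4).

**Part (g).** For $\psi\in Y^*$ put $v=R_0\gamma_{W_0}^*\psi\in\mathcal D$. Then $\gamma v=0$ and $i_Y^*\chi v=S_0\gamma_{W_0}^*\psi=\psi$. Hence
$$M_L(\lambda)\psi=-\gamma u\in X,\qquad u=(\widetilde A-\lambda)^{-1}(A-\lambda)v.$$
The resolvent is holomorphic with values in $\mathcal L(L^2,D(\widetilde A))$, so $M_L$ is holomorphic with values in $\mathcal L(Y^*,X)$. If also $\lambda\in\varrho(A_\gamma)$, then (15) gives
$$L^\lambda\gamma u=S_\lambda(A-\lambda)v=i_Y^*\chi v=\psi.$$

**Part (h).** Apply $\gamma_{W_{\bar\lambda}}^*$ to the last equation in (15) to obtain the graph of $T^\lambda$. Apply $\gamma_{W_0}^*i_Y^*$ to (14) to obtain the final identity.

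This completes the proof of Theorem 1. ∎

## 6. Supplement: principal parts

This section is not needed for Theorem 1. It shows that the direct approach also yields decompositions into a principal part and a lower-order remainder, as in [AGW, Theorems 5.5(2°) and 5.7(2°, 3°)]. The exact inverses are already known, so it suffices to insert approximate solutions into (13).

We use the symbol smoothing of Kumano-go and Nagase. Fix $0<\delta<1$ and put $\theta_0=\min\{\delta\tau,1-\delta\}$. The class $S^m_{1,\delta}$ is defined by the estimates $|\partial_y^\beta\partial_\xi^\alpha r|\le C_{\alpha\beta}\langle\xi\rangle^{m-|\alpha|+\delta|\beta|}$. We quote the classical fact that its operators map $H^{s+m}\to H^s$ for all real $s$ [Ta].

For a bounded $\tau$-Hölder function $f$, set $f^\sharp(y,\xi)=\int f(y+\langle\xi\rangle^{-\delta}x)\rho(x)\,dx$. Iterating (7) gives
$$f^\sharp\in S^0_{1,\delta},\qquad|\partial_\xi^\alpha(f^\sharp-f)|\le C_\alpha\langle\xi\rangle^{-\delta\tau-|\alpha|}.\tag{16}$$
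This averaging preserves ellipticity.

For a constant elliptic matrix $g$ and real $(\xi_0,\xi)\ne0$, consider the quadratic equation in $\sigma$
$$gz\cdot z=\xi_0^2,\qquad z=(i\xi,-\sigma).$$
Ellipticity excludes purely imaginary roots. Deforming $g$ linearly to $I$ shows that exactly one root has positive real part. That root is simple, hence smooth in $(g,\xi_0,\xi)$, and it is homogeneous of degree one in $(\xi_0,\xi)$.

In the $j$th boundary chart, take $\xi_0=1$ and the matrix $g^\sharp=(g|_{t=0})^\sharp$. We obtain $\sigma\in S^1_{1,\delta}$ with $\operatorname{Re}\sigma\ge c\langle\xi\rangle$ and $g^\sharp z\cdot z=1$. Write
$$\operatorname{Op}(r)\phi(y,t)=(2\pi)^{1-n}\int e^{iy\cdot\xi}r(y,t,\xi)\hat\phi(\xi)\,d\xi.$$
Put $k_j=\operatorname{Op}(e^{-t\sigma})$ and $d_j=(g^\sharp z)_n\in S^1_{1,\delta}$, and define
$$K^\sharp=\sum_{j\ge1}\Psi_jk_j\Phi_j,\qquad P^\sharp=\sum_{j\ge1}\Psi_j\kappa^{-1}d_j(y,D)\Phi_j.$$

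Finally, extend $a$ to a bounded $\tau$-Hölder matrix on $\mathbb R^n$ by Whitney's extension [St]. This extension takes convex combinations of values, so it preserves ellipticity. Let $Q$ be extension by zero, followed by the operator with symbol $(1+a^\sharp\xi\cdot\xi)^{-1}\in S^{-2}_{1,\delta}$, followed by restriction to $\Omega$. Extension by zero is bounded in $H^{-\theta}$ for $0\le\theta<\frac12$ [McL], so $Q:H^{-\theta}(\Omega)\to H^{2-\theta}(\Omega)$ is bounded for these $\theta$.

**Theorem 5.** *Let $\lambda\in\varrho(A_\gamma)$. For $0<s\le2$ and $0<\theta<\theta_0s/2$, the following maps are bounded:*
$$K^\lambda-K^\sharp:H^{s-1/2-\theta}(\Sigma)\to H^s(\Omega),\qquad P^\lambda-P^\sharp:H^{s-1/2-\theta}(\Sigma)\to H^{s-3/2}(\Sigma).$$
*For $0<\theta<\theta_0$, so are*
$$P^\lambda-(P'^\sharp)^*:H^{-1/2}(\Sigma)\to H^{-3/2+\theta}(\Sigma),\qquad R_\lambda-(I-K^\sharp\gamma)Q:H^{-\theta}(\Omega)\to H^2(\Omega).$$

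*Proof.* **A bound with small loss.** Say that $r(y,t,\xi)$ has *order $m$* if
$$|\partial_\xi^\alpha r|\le C_\alpha\langle\xi\rangle^{m-|\alpha|}e^{-ct\langle\xi\rangle}$$
for some $c>0$ and all $\alpha$. No smoothness in $(y,t)$ is required. Then
$$\|\operatorname{Op}(r)\phi\|\le C_\varepsilon\|\phi\|_{m-1/2+\varepsilon}\qquad(\varepsilon>0).\tag{17}$$
To see this, multiply $r$ by a power of $\langle\xi\rangle$ to reduce to $m=\frac12-\varepsilon$. At fixed $t$, integration by parts in $\xi$ bounds the kernel of the dyadic piece $\langle\xi\rangle\sim2^l$ by
$$C2^{lm}e^{-c't2^l}\,2^{l(n-1)}(1+2^l|y-y'|)^{-n}.$$
By Young's inequality and integration in $t$, this piece has norm $O(2^{-l\varepsilon})$. Summing proves (17). Without the variable $t$, the same argument gives a bound $H^{m+\varepsilon}\to L^2$ in any dimension.

The function $\partial_y^\beta\partial_t^le^{-t\sigma}$ has order $l+\delta|\beta|$. So (17) and interpolation give, for $0\le s\le2$,
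$$\|k_j\phi\|_s\le C\|\phi\|_{s-1/2+\varepsilon},\qquad\|\operatorname{Op}(z_le^{-t\sigma})\phi\|_s\le C\|\phi\|_{s+1/2+\varepsilon}.\tag{18}$$
Also, by (16) and $|g(y,t)-g(y,0)|\le Ct^\tau$, the function $(g-g^\sharp)e^{-t\sigma}$ has order $-\delta\tau$.

Let $0<\theta<\theta_0$, let $\phi$ be a Schwartz function, and put $u=\Psi_jk_j\phi\in H^2$. Then $\gamma u=\Psi_j\phi$.

**The Poisson operator.** Since $g^\sharp z\cdot z=1$, the operator $\sum g_{il}\partial_i\partial_lk_j$ has amplitude $((g-g^\sharp)z\cdot z)e^{-t\sigma}$ plus terms of order $1+\delta$. Its amplitude therefore has order $2-\theta_0$. By (6) and (9), all other terms of $(A-\lambda)u$ have norm at most $C\|k_j\phi\|_{2-\tau}$. Thus (13), (17) and (18) give
$$\|K^\lambda\Psi_j\phi-u\|_2\le C\|(A-\lambda)u\|\le C\|\phi\|_{3/2-\theta}.\tag{19}$$

**The Dirichlet-to-Neumann operator.** By (9), $\chi u$ equals $\Psi_j\kappa^{-1}\gamma(g\nabla k_j\phi)_n$ up to a cutoff term of $H^{1/2}$ norm at most $C\|\phi\|_{1/2}$. Moreover,
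$$\gamma(g\nabla k_j\phi)_n-d_j(y,D)\phi=\gamma w,\qquad w=\operatorname{Op}\big(((g-g^\sharp)z)_ne^{-t\sigma}\big)\phi.$$
The gradient of $w$ is $\sum_l(\nabla g_{nl})\operatorname{Op}(z_le^{-t\sigma})\phi$ plus terms with amplitudes of order $2-\theta_0$. By (6), (17) and (18), $\|w\|_1\le C\|\phi\|_{3/2-\theta}$. Taking traces and using (19),
$$\|P^\lambda\Psi_j\phi-\Psi_j\kappa^{-1}d_j(y,D)\phi\|_{1/2}\le C\|\phi\|_{3/2-\theta}.\tag{20}$$

**Other exponents.** For every $\varepsilon>0$, the differences in (19) and (20) are also bounded from $H^{-1/2+\varepsilon}$ to $L^2(\Omega)$ and to $H^{-3/2}(\Sigma)$, respectively. Indeed, each term is, by Theorem 1(c), (18) and the boundedness of $S^1_{1,\delta}$ operators. Here $\Psi_j\kappa^{-1}$ acts in $H^{-3/2}$ as the adjoint of $\varphi\mapsto(\eta_j\varphi)\circ F_j$.

Interpolate with $\varepsilon$ small, compose with $\Phi_j$, and sum over $j$. This proves the first two assertions. The third is the adjoint of the second, applied to $A'$ with $s=2$.

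**The resolvent.** As in the Poisson step, (16) shows that $-\sum a_{il}\partial_i\partial_lQ-I$ has an amplitude of order $-\theta_0$. The remaining terms of $(A-\lambda)Qf$ have norm at most $C\|Qf\|_{2-\tau}$. Hence $\|f-(A-\lambda)Qf\|\le C\|f\|_{-\theta}$ for $f\in L^2$. By (13),
$$R_\lambda f-(I-K^\sharp\gamma)Qf=R_\lambda\big(f-(A-\lambda)Qf\big)-(K^\lambda-K^\sharp)\gamma Qf.$$
Both terms on the right have $H^2$ norm at most $C\|f\|_{-\theta}$. ∎

## References

Bibliographic details are given from memory.

- **[AGW]** H. Abels, G. Grubb, I. G. Wood, *Extension theory and Kreĭn-type resolvent formulas for nonsmooth boundary value problems*, J. Funct. Anal. 266 (2014).
- **[BGM]** J. Behrndt, F. Gesztesy, M. Mitrea, *Sharp boundary trace theory and Schrödinger operators on bounded Lipschitz domains*, Mem. Amer. Math. Soc. (2025).
- **[BGW]** B. M. Brown, G. Grubb, I. G. Wood, *M-functions for closed extensions of adjoint pairs of operators with applications to elliptic boundary problems*, Math. Nachr. 282 (2009).
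- **[BM]** J. Behrndt, T. Micheler, *Elliptic differential operators on Lipschitz domains and abstract boundary value problems*, J. Funct. Anal. 267 (2014).
- **[G68]** G. Grubb, *A characterization of the non-local boundary value problems associated with an elliptic operator*, Ann. Scuola Norm. Sup. Pisa 22 (1968).
- **[G08]** G. Grubb, *Krein resolvent formulas for elliptic boundary problems in nonsmooth domains*, Rend. Semin. Mat. Univ. Politec. Torino 66 (2008).
- **[GM]** F. Gesztesy, M. Mitrea, *A description of all self-adjoint extensions of the Laplacian and Kreĭn-type resolvent formulas on non-smooth domains*, J. Anal. Math. 113 (2011).
- **[McL]** W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge, 2000.
- **[MS]** V. Maz'ya, T. Shaposhnikova, *Theory of Sobolev Multipliers*, Springer, 2009.
- **[PR]** A. Posilicano, L. Raimondi, *Krein's resolvent formula for self-adjoint extensions of symmetric second-order elliptic differential operators*, J. Phys. A 42 (2009).
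- **[St]** E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton, 1970.
- **[Ta]** M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.
- **[Tr]** H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
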